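\documentclass[onecolumn,10pt,journal]{IEEEtran}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage{cite}

\newtheorem{Construction}{Construction}
\newtheorem{Definition}{Definition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Remark}{Remark}
\newcommand{\F}{\mathbf{F}}

\begin{document}

\title{PMDS Array Codes With the Same Field and Sub-packetization as Their Local Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A partial maximum distance separable (PMDS) array code consists of $\mu$ local MDS array codes, each of length $n$ with $r$ parities, joined by $s$ global parities. Li \emph{et al.} constructed such codes with efficient local repair for $s=2$ and $s=3$, over fields of size at least $\mu n$ and $(\mu n)^3$, respectively. Their rebuilding access is small only for $r=s=2$. In this paper, we show that once the sub-packetization level $\ell$ is large enough, global parities can be added without enlarging either $\ell$ or the field. For fixed $r$ and $\eta>0$, we obtain explicit PMDS array codes with optimal rebuilding access and $\ell=r^{\lceil n/r\rceil}$ over every field of size $q\ge r\lceil n/r\rceil$, for all $s\le cn/\ln n$ and $\mu\le q^{\ell^{1-\eta}}$. This $\ell$ is the minimum possible when $n\not\equiv1\pmod r$, and the exponent $1-\eta$ cannot exceed $1$ when $s\ge2$. For every fixed $s$, we also attain the repair bandwidth of Li \emph{et al.} over any field of size at least $n$, with rebuilding access equal to the bandwidth. When $\mu$ is polynomial in $n$, this takes a constant times the $r$-th root of their sub-packetization level. Finally, we prove that arbitrary local MDS array codes extend to a PMDS array code whenever $q\ell\ge40(\mu n^{r+1})^s$. This applies to every sufficiently long linear MSR code over every finite field.
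\end{abstract}

\section{Introduction}
\IEEEPARstart{A}{distributed} storage system has to survive rare failures of many nodes and to recover cheaply from frequent failures of one node. Maximum distance separable (MDS) codes meet the first requirement with the least redundancy. The second is measured by the \textit{repair bandwidth}, the number of symbols that the helper nodes send, and by the \textit{rebuilding access}, the number of symbols that they read. Both can be lowered by letting each node store $\ell$ symbols, where $\ell$ is the \textit{sub-packetization level}.

MDS codes with the least repair bandwidth are called minimum storage regenerating (MSR) codes \cite{dimakis}. For length $n$ and $r$ parities, MSR codes with optimal rebuilding access and $\ell=r^{\lceil n/r\rceil}$ exist over fields of size about $n$ \cite{YB2,SVK,LTT}. For fixed $r$, exponential growth of $\ell$ cannot be avoided \cite{AG,BVK}. A slightly larger bandwidth permits a much smaller $\ell$ \cite{RTGE,LLT}.

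Partial MDS (PMDS) codes \cite{BHH,GHJY} limit the number of helper nodes instead. A $(\mu,n;r,s)$ PMDS code has $\mu$ groups of $n$ nodes, repairs a node inside its group, and corrects $r$ erasures per group together with $s$ further erasures. Scalar PMDS codes are known over fields of size $O(\mu n)$ for $s=2$ \cite{GGY}, and of size $O(\max\{\mu,n\})^{\min\{s,n-r\}}$ in general \cite{GG,CMST}.

Regenerating codes were first used as local codes in \cite{kamath,rawat}. Linear field size was reached in \cite{KNK} for optimal minimum distance, which is weaker than the PMDS property. Holzbaur \emph{et al.} \cite{HPYW} built PMDS array codes with local MSR codes and $\ell=r^n$. The work closest to ours is that of Li, Tang, Hou, Han, Bai, and Zhang \cite{LTH}. For $s\in\{2,3\}$ they reduced the field size and obtained $\ell=r^{n'}$, where $n'\le n$ is a parameter, with repair bandwidth at most
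\begin{equation}\label{eq:gamma}
\gamma(n')=\Big(1+\frac{(\lceil n/n'\rceil-1)(r-1)}{n-1}\Big)\gamma^*,\qquad \gamma^*=\frac{\ell(n-1)}{r}.
\end{equation}
In the locally regenerating codes of \cite{HPYW,LTH}, each global check involves a single row of the array, so the field must be large enough for a scalar PMDS code. Regarding $\F_{q^\tau}$ as $\F_q^\tau$ shrinks the field, but multiplies $\ell$ by $\tau$.

In this paper, the global checks mix the rows, so that the rows introduced for repair also do the work of a field extension. Table~\ref{tab} compares the resulting explicit codes with those of \cite{HPYW,LTH}.

\begin{table}[htbp]
\centering
\caption{Explicit $(\mu,n;r,s)$ PMDS array codes, where $\Phi=rn'\lceil n/(rn')\rceil$. In the last three rows $r$ and $\eta$ are fixed. Corollary~\ref{cor:same} and Theorem~\ref{thm:opt} assume $\mu\le q^{\ell^{1-\eta}}$, and Corollary~\ref{cor:same} assumes $n'\ge n_0(r,s,\eta)$.}\label{tab}
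\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
& $s$ & Sub-packetization $\ell$ & Field size $q$ & Bandwidth & Access\\
\hline\hline
\cite{HPYW} & $2$ & $r^n$ & $>\mu r(rn-r+n-2)$ & $\gamma^*$ & $\ell(n-1)$\\
\cite{HPYW} & any & $r^n$ & $\ge\max\{rn,\mu+1\}^{n-r}$ & $\gamma^*$ & $\ell(n-1)$\\
\cite[Thm.~1]{LTH} & $2$ & $r^{n'}$ & $>\mu\Phi$ & $\gamma(n')$ & $\ell(n-1)$\\
\cite[Thms.~2, 3]{LTH}, $r=2$ & $2$ & $2$ & $>\mu n$ & $\gamma(2)$ & $\gamma(2)$\\
\cite[Thm.~4]{LTH} & $3$ & $r^{n'}$ & $>(\mu\Phi)^3$ & $\gamma(n')$ & $\ell(n-1)$\\
\hline
Corollary~\ref{cor:same} & any fixed & $r^{n'}$ & $>\Phi$ & $\gamma(n')$ & $\ell(n-1)$\\
Theorem~\ref{thm:opt} & $\le cn/\ln n$ & $r^{\lceil n/r\rceil}$ & $\ge r\lceil n/r\rceil$ & $\gamma^*$ & $\gamma^*$\\
Theorem~\ref{thm:small} & any fixed & $O(r^{n'/r}+(\log_q\mu)^{1+\eta})$ & $\ge n$ & $\gamma(n')$ & $\gamma(n')$\\
\hline
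\end{tabular}
\end{table}

The improvements are as follows.
\begin{itemize}
\item For $n'$ above a constant, Theorems 1 and 4 of \cite{LTH} extend to every fixed $s$, with the same local code and over the field of that local code (Corollary~\ref{cor:same}).
\item Optimal rebuilding access is attained with $\ell=r^{\lceil n/r\rceil}$ and a field of size about $n$ (Theorem~\ref{thm:opt}). The number of groups may be doubly exponential in $n$.
\item For every $r$ and $s$, the bandwidth $\gamma(n')$ is attained with equal rebuilding access, and the exponent $n'$ in $\ell$ falls to $n'/r$ (Theorem~\ref{thm:small}).
\item For existence alone, the local codes need no structure (Theorem~\ref{thm:any}). Hence, for fixed $\mu,r,s$ and large $n$, PMDS array codes with local MSR codes exist for exactly the same pairs $(q,\ell)$ as MSR codes do (Corollary~\ref{cor:msr}).
\end{itemize}
These results are asymptotic and their constants are large. Remark~\ref{rem:short} gives a more modest improvement for small parameters.

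Section~\ref{sec:pre} collects definitions and lemmas. Section~\ref{sec:ext} gives the explicit global checks, and Section~\ref{sec:app} combines them with two local codes of small rebuilding access. Section~\ref{sec:any} treats arbitrary local codes, and Section~\ref{sec:con} concludes.

\section{Preliminaries}\label{sec:pre}
We write $[a,b)$ for $\{a,\ldots,b-1\}$, and $e_0,\ldots,e_{r-1}$ for the unit row vectors of length $r$, with subscripts taken modulo $r$. All codes and repair schemes are linear. Throughout,
\[
\mu\ge2,\qquad 2\le r<n,\qquad 1\le s\le(\mu-1)(n-r),\qquad w=s(r+1).
\]
The upper bound on $s$ only says that the whole code has at least the dimension of one local code.

\subsection{MDS Array Codes}
An $[n,n-r,\ell]$ array code is a subspace of $(\F_q^\ell)^n$ of dimension $(n-r)\ell$. It is the kernel of a parity-check matrix $H=(H_{t,j})$, $t\in[0,r)$, $j\in[0,n)$, with $\ell\times\ell$ blocks. It is MDS if no nonzero codeword is supported on $r$ nodes. In that case the codewords supported on a set $J$ form a space of dimension $\ell\max\{0,|J|-r\}$.

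Repairing a node of an MDS array code from the other $n-1$ nodes takes bandwidth, and hence access, at least $\gamma^*$ \cite{dimakis}. The code is MSR if every node has bandwidth $\gamma^*$, and it has \textit{optimal rebuilding access} if every node has access $\gamma^*$.

\begin{Lemma}[\cite{AG,BVK}]\label{lem:lower}
An $[n,n-r,\ell]$ MSR code has $\ell\ge\exp\big(\frac{n-r-1}{4r}\big)$. If it has optimal rebuilding access, then $\ell\ge\min\{r^{\lceil(n-1)/r\rceil},r^{n-r-1}\}$.
\end{Lemma}

\subsection{PMDS Array Codes}
\begin{Definition}[\cite{HPYW}]
A $[\mu n,\mu(n-r)-s,\ell]$ array code, with its nodes divided into $\mu$ groups of size $n$, is a $(\mu,n;r,s)$ PMDS array code if
\begin{itemize}
\item[i)] its restriction to each group, called a local code, is an $[n,n-r,\ell]$ MDS array code;
\item[ii)] it corrects any $r$ erasures in every group together with any $s$ further erasures.
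\end{itemize}
Its repair bandwidth and rebuilding access are those of its local codes.
\end{Definition}

Fix $[n,n-r,\ell]$ MDS array codes $\mathcal C_0,\ldots,\mathcal C_{\mu-1}$, and let $X=\bigoplus_i\mathcal C_i$. Call an erasure pattern $E=(E_0,\ldots,E_{\mu-1})$, $E_i\subseteq[0,n)$, \textit{critical} if every nonempty $E_i$ has more than $r$ elements and $\sum_{E_i\ne\emptyset}(|E_i|-r)=s$. Such a pattern contains at most $w$ nodes. The space $V_E$ of words of $X$ supported on it has dimension $s\ell$.

\begin{Lemma}\label{lem:crit}
Let $W\subseteq X$ be a subspace of codimension at most $s\ell$ with $W\cap V_E=0$ for every critical $E$. Then $W$ is a $(\mu,n;r,s)$ PMDS array code with local codes $\mathcal C_0,\ldots,\mathcal C_{\mu-1}$.
\end{Lemma}
\begin{proof}
For each $i$ there is a critical $E$ with $E_i=\emptyset$, since $s\le(\mu-1)(n-r)$. Then $X=W\oplus V_E$, so $W$ has the required dimension and projects onto $\mathcal C_i$. A word of $W$ supported on a pattern as in ii) vanishes on the groups with only $r$ erasures. It therefore lies in $V_E$ for a critical $E$, and is zero.
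\end{proof}

If $s\ge2$, every PMDS array code satisfies
\begin{equation}\label{eq:hamming}
\mu(n-r)\le q^\ell+s-1.
\end{equation}
Indeed, puncturing $r$ nodes per group and $s-2$ more leaves a code of distance $3$ and redundancy $2$. By the Hamming bound its length is at most $q^\ell+1$.

The next lemma will supply field elements of large degree. Here $\deg\alpha=[\F_q(\alpha):\F_q]$.

\begin{Lemma}\label{lem:deg}
Let $\alpha_1,\ldots,\alpha_k$ be nonzero and algebraic over $\F_q$. Suppose that their degrees $n_1,\ldots,n_k$ are distinct and differ pairwise by at most $K$. Then $\beta=\alpha_1\cdots\alpha_k$ has $\deg\beta\ge n_1\cdots n_k/(K!)^2$.
\end{Lemma}
\begin{proof}
We may assume $k\ge2$, and we show that $n_1\cdots n_k$ divides $(K!)^2\deg\beta$. Fix a prime $p$, let $\nu_i$ be its exponent in $n_i$, and relabel so that $\nu_1\ge\nu_2\ge\cdots$. The differences $n_i-n_1$, $i\ge2$, are distinct nonzero integers between $-a$ and $K-a$ for some $0\le a\le K$. Their product divides $a!(K-a)!$, and hence $K!$. Since $p^{\nu_i}$ divides $n_i-n_1$, we get $p^{\nu_2+\cdots+\nu_k}\mid K!$.

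If $\nu_1=\nu_2$, then $p^{\nu_1}\mid K!$ as well. If $\nu_1>\nu_2$, then $p^{\nu_1}\mid\deg\beta$, because $\alpha_1\in\F_q(\beta,\alpha_2,\ldots,\alpha_k)$ implies $n_1\mid\mathrm{lcm}(\deg\beta,n_2,\ldots,n_k)$.
\end{proof}

\subsection{Digitwise Matrices}
Let $\ell=r^m$. We index the symbols of a node by strings of $m$ digits from $[0,r)$, so that $\F_q^\ell=(\F_q^r)^{\otimes m}$. An $\ell\times\ell$ matrix \textit{acts on digit $y$} if it is a Kronecker product with an arbitrary $r\times r$ factor in position $y$ and identity factors elsewhere. A block matrix is \textit{digitwise} if, for each $j$, all blocks in its $j$-th block column act on the same digit $y(j)$.

\begin{Definition}
Let $H$ be a parity-check matrix of an $[n,n-r,r^m]$ MDS array code. A matrix $G=(G_{u,j})$ with block rows $G_0,\ldots,G_{h-1}$ is a \textit{pivot matrix of height $h$} for $H$ if $H$ stacked on $G$ is digitwise and the following holds. For each $J\subseteq[0,n)$ with $1\le|J|-r\le s$, there is a set $U(J)\subseteq[0,h)$ of size $|J|-r$ such that every codeword $c$ supported on $J$ satisfies:
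\begin{itemize}
\item[P1.] if $G_uc=0$ for all $u\in U(J)$, then $c=0$;
\item[P2.] $G_uc=0$ for all $u\notin U(J)$ with $u>\min U(J)$.
\end{itemize}
\end{Definition}

\begin{Lemma}\label{lem:pivot}
Let $H$ be a digitwise parity-check matrix of an MDS array code.
\begin{itemize}
\item[a)] $H$ has a pivot matrix of height $n$.
\item[b)] Suppose that $H$ extends to a digitwise matrix with block rows $H_0,\ldots,H_{r+s-1}$ whose first $\rho$ block rows are nonsingular on any $\rho$ block columns, for all $r\le\rho\le\min\{n,r+s\}$. Then $H$ has a pivot matrix of height $s$.
\end{itemize}
\end{Lemma}
\begin{proof}
For a), let $G$ be the identity and let $U(J)$ consist of the $|J|-r$ largest elements of $J$. Then P1 is the MDS property, and every $u$ in P2 lies outside $J$. For b), take $G_u=H_{r+s-1-u}$ and $U(J)=[r+s-|J|,s)$. Then P1 is the hypothesis with $\rho=|J|$, and P2 is vacuous.
\end{proof}

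\subsection{Review of an MDS Array Code With Optimal Rebuilding Access}
\begin{Lemma}[{\cite[Constructions 1 and 2]{YB2}}]\label{lem:YB}
Let $m=\lceil n/r\rceil$, let $\lambda_0,\ldots,\lambda_{rm-1}\in\F_q$ be distinct, and let $\theta\in\F_q\setminus\{0,1\}$. For $j=ry+x\in[0,n)$ with $x\in[0,r)$, let $H_{t,j}$ act on digit $y$ by the matrix whose row $x'$ is
\[
\lambda_j^te_{x'}\ \ (x'<x),\qquad(\lambda_{ry}^t,\ldots,\lambda_{ry+r-1}^t)\ \ (x'=x),\qquad\theta\lambda_j^te_{x'}\ \ (x'>x).
\]
Then the digitwise matrix $(H_{t,j})$ defines an $[n,n-r,r^m]$ MDS array code with optimal rebuilding access.
\end{Lemma}

\section{A New $(\mu,n;r,s)$ PMDS Array Code Construction}\label{sec:ext}
In this section, we add $s$ global parities to any digitwise local code whose sub-packetization level is large enough.

\begin{Construction}\label{con:main}
Let $H$ define an $[n,n-r,\ell=r^m]$ MDS array code $\mathcal C$ over $\F_q$, with a pivot matrix $G$ of height $h$. Put $d=\lceil\log_q\mu\rceil$, and suppose that an integer $B\ge3w$ satisfies
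\begin{equation}\label{eq:cond}
\ell^{\,1-2w/B}\ge B^{6B}hd.
\end{equation}
Choose $B$ disjoint sets of $\lfloor m/B\rfloor$ digits, called segments, and put $L=r^{\lfloor m/B\rfloor}$. For $1\le v\le B$, let $T_v$ be the $L\times L$ block diagonal matrix formed by the companion matrices of two irreducible polynomials over $\F_q$, of degrees $\lfloor L/2\rfloor-v$ and $\lceil L/2\rceil+v$. Let
\[
\Theta=T_1\otimes\cdots\otimes T_B\otimes I,
\]
where $T_v$ acts on the $v$-th segment and $I$ on the remaining digits. Take distinct monic polynomials $a_0,\ldots,a_{\mu-1}\in\F_q[z]$ of degree $d$, and set $f_{i,u}(z)=a_i(z)z^{sdu}$. The code consists of all $(c_0,\ldots,c_{\mu-1})\in\mathcal C^\mu$ such that
\begin{equation}\label{eq:global}
\sum_{i=0}^{\mu-1}\sum_{u=0}^{h-1}f_{i,u}(\Theta)^t\,G_uc_i=0,\qquad t=1,\ldots,s.
\end{equation}
\end{Construction}

Since $L>\ell^{1/B}/r$ and $r<B/3$, condition \eqref{eq:cond} gives
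\begin{equation}\label{eq:L}
L^{B-2w}\ge(3B^5)^Bhd.
\end{equation}
In particular $L\ge3B^5$. The irreducible polynomials therefore have degree at least $L/4>1$, and each $T_v$ is well defined and nonsingular.

\begin{Remark}
A critical pattern meets at most $w$ segments. On the others the local checks act trivially, so that part of $\Theta$ behaves like a scalar from a large extension field. Which field this is depends on the pattern, and the code itself need only be linear over $\F_q$.

Keeping a determinant nonzero by substituting an element of large degree is a standard device, used for instance in \cite{RTGE}. Composita of fields with coprime degrees were used for Reed--Solomon repair in \cite{TYB}. The leading-term argument below is in the spirit of the rank extractors of \cite{GR}.
\end{Remark}

\begin{Theorem}\label{thm:main}
The code in Construction~\ref{con:main} is a $(\mu,n;r,s)$ PMDS array code over $\F_q$ with sub-packetization level $\ell$, and each of its local codes is $\mathcal C$.
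\end{Theorem}
\begin{proof}
Fix a critical pattern $E$. Take the local checks of the groups with $E_i\ne\emptyset$ together with \eqref{eq:global}, and restrict them to the erased nodes. This gives a square matrix $\hat{\mathcal H}$. By Lemma~\ref{lem:crit}, it suffices to show that $\hat{\mathcal H}$ is nonsingular.

\textit{Step 1: Reduction to a polynomial matrix.}
Call a digit touched if it equals $y(j)$, or shares a segment with $y(j)$, for some $j\in\bigcup_iE_i$. Write $\F_q^\ell=\F_q^{\ell'}\otimes\F_q^{\ell/\ell'}$, where the first factor carries the touched digits. Then $\ell'\le L^w$, and at least $B-w$ segments are untouched. For erased $j$ we have
\[
\Theta=T\otimes S,\qquad H_{t,j}=H'_{t,j}\otimes I,\qquad G_{u,j}=G'_{u,j}\otimes I,
\]
with $T$ nonsingular.

Define $M(z)=\sum_kM_kz^k$ in the same way as $\hat{\mathcal H}$, with $H'_{t,j}$, $G'_{u,j}$, $zT$ in place of $H_{t,j}$, $G_{u,j}$, $\Theta$. Then $\hat{\mathcal H}=\sum_kM_k\otimes S^k$. Triangularizing $S$ over an algebraic closure yields
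\begin{equation}\label{eq:prod}
\det\hat{\mathcal H}=\prod_\beta\det M(\beta),
\end{equation}
where $\beta$ runs over the eigenvalues of $S$ with multiplicity. Only the $s\ell'$ global rows of $M(z)$ depend on $z$. Their entries have degree at most $s^2dh$, since $\deg f_{i,u}\le sdh$. Hence $\det M(z)\in\F_q[z]$ has degree at most $s^3dhL^w$.

\textit{Step 2: The polynomial $\det M(z)$ is nonzero.}
Suppose otherwise. Then $M(z)x=0$ for a nonzero $x=(x_{i,j})_{j\in E_i}$ with $x_{i,j}\in\F_q[z]^{\ell'}$. For each pair $o=(i,u)$ with $E_i\ne\emptyset$ and $u\in[0,h)$, put
\[
\sigma_o=\sum_{j\in E_i}G'_{u,j}x_{i,j},\qquad\delta_o=\deg f_o=d+sdu.
\]
Let $\Pi$ be the set of these pairs with $u\in U(E_i)$, so that $|\Pi|=s$. The degree of a polynomial vector is the largest degree of an entry, with $\deg0=-\infty$.

Each coefficient of $x_i=(x_{i,j})_{j\in E_i}$, tensored with a fixed nonzero vector, is a word of $\mathcal C$ supported on $E_i$. Thus P1 and P2 apply to it. If $x_i\ne0$, then P1 for its leading coefficient gives $u\in U(E_i)$ with $\deg\sigma_{i,u}=\deg x_i$. In particular $\sigma_v\ne0$ for some $v\in\Pi$. Moreover, $\deg\sigma_{i,u'}\le\deg x_i$ for all $u'$. Together with P2, this shows that every $o\notin\Pi$ with $\sigma_o\ne0$ admits $v\in\Pi$ with
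\begin{equation}\label{eq:dom}
\deg\sigma_o\le\deg\sigma_v\quad\text{and}\quad\delta_o\le\delta_v-sd.
\end{equation}

Let $\varphi(\delta)=\delta+\sum_{v\in\Pi}\max\{\delta,\delta_v\}$. Choose $p\in\Pi$ maximizing $\varphi(\delta_p)+\deg\sigma_p$, and call the maximum $\Omega$. It is finite. As $\varphi(\delta)-\delta$ is nondecreasing, \eqref{eq:dom} gives
\begin{equation}\label{eq:gap}
\varphi(\delta_o)+\deg\sigma_o\le\Omega-sd\qquad(o\notin\Pi).
\end{equation}

The global rows say that $\sum_of_o(zT)^t\sigma_o=0$ for $1\le t\le s$. The polynomial $Y\prod_{v\in\Pi\setminus\{p\}}(Y-f_v)$ is an $\F_q[z]$-linear combination of $Y,\ldots,Y^s$. Evaluate its coefficients at $zT$, multiply the corresponding equations on the left by them, and add. We obtain
\begin{equation}\label{eq:comb}
\sum_og_o(zT)\sigma_o=0,\qquad g_o=f_o\prod_{v\in\Pi\setminus\{p\}}(f_o-f_v).
\end{equation}
Here $g_o=0$ for $o\in\Pi\setminus\{p\}$. Since $T$ is nonsingular, each term has degree exactly $\deg g_o+\deg\sigma_o$.

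For $o\notin\Pi$ we have
\[
\deg g_o\le\varphi(\delta_o)-\max\{\delta_o,\delta_p\}\le\varphi(\delta_o)-\delta_p.
\]
By \eqref{eq:gap}, the corresponding term has degree at most $\Omega-\delta_p-sd$.

For $v\in\Pi\setminus\{p\}$ we have $\deg(f_p-f_v)\ge\max\{\delta_p,\delta_v\}-d$. This is clear if $\delta_p\ne\delta_v$. Otherwise $f_p-f_v=(a_i-a_{i'})z^{sdu}$ with $i\ne i'$, and it holds again. So the term $o=p$ has degree at least $\Omega-\delta_p-(s-1)d$. It cannot be cancelled by the other terms, which contradicts \eqref{eq:comb}.

\textit{Step 3: No eigenvalue of $S$ is a root.}
An eigenvalue $\beta$ of $S$ is a product of eigenvalues of the $T_v$, one for each untouched segment. Their degrees are distinct, are at least $L/4$, and differ by at most $2B+1$. By Lemma~\ref{lem:deg}, the inequality $(2B+1)!\le(B+1)^{2B+1}$, and \eqref{eq:L},
\[
\deg\beta\ge\frac{(L/4)^{B-w}}{(B+1)^{4B+2}}
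\ge\frac{dhL^w}{(B+1)^2}\Big(\frac{3B^5}{4(B+1)^4}\Big)^B
\ge\frac{4^B}{(B+1)^2}\,dhL^w>s^3dhL^w.
\]
The last two inequalities use $B\ge9s$, which gives $3B^5\ge16(B+1)^4$, $2^B>(B+1)^2$ and $2^B>s^3$. By Steps 1 and 2, $\det M(\beta)\ne0$. Hence $\hat{\mathcal H}$ is nonsingular by \eqref{eq:prod}.
\end{proof}

We will use the theorem in the following form. Let $0<\eta<1$ and $B=\lceil4w/\eta\rceil$. Then \eqref{eq:cond} holds whenever
\begin{equation}\label{eq:easy}
\mu\le q^{\ell^{1-\eta}}\qquad\text{and}\qquad\ell^{\eta/2}\ge2hB^{6B},
\end{equation}
because $d\le2\ell^{1-\eta}$ and $1-2w/B\ge1-\eta/2$.

\begin{Corollary}\label{cor:same}
For all $r,s$ and $0<\eta<1$ there is $n_0$ with the following property. If $n\ge n'\ge n_0$, $\ell=r^{n'}$, $q>\Phi=rn'\lceil n/(rn')\rceil$ and $\mu\le q^{\ell^{1-\eta}}$, then there is an explicit $(\mu,n;r,s)$ PMDS array code over $\F_q$ with sub-packetization level $\ell$ and repair bandwidth at most $\gamma(n')$.
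\end{Corollary}
\begin{proof}
The local code used in \cite{LTH}, which comes from \cite{LLT}, exists for $q>\Phi$ and has bandwidth at most $\gamma(n')$. It has $H_{t,j}=A_j^t$, where $A_j$ is diagonal and acts on digit $j\bmod n'$, and $A_i-A_j$ is nonsingular for $i\ne j$ \cite[Construction 1, Lemmas 6 and 7]{LTH}. Continue the powers up to $t=r+s-1$. The submatrices in Lemma~\ref{lem:pivot}b) then split into nonsingular Vandermonde matrices, so we may take $h=s$. The second inequality in \eqref{eq:easy} holds once $n'$ is large in terms of $r,s,\eta$.
\end{proof}

\section{New PMDS Array Codes With Small Rebuilding Access}\label{sec:app}
We now apply Theorem~\ref{thm:main} to two local codes whose helper nodes read only the symbols that they send.

\subsection{Optimal Rebuilding Access}
\begin{Theorem}\label{thm:opt}
For all $r\ge2$ and $0<\eta<1$ there is $c>0$ with the following property. Let $\ell=r^{\lceil n/r\rceil}$, let $q\ge r\lceil n/r\rceil$ be a prime power, and suppose that
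\[
1\le s\le cn/\ln n,\qquad2\le\mu\le q^{\ell^{1-\eta}}.
\]
Then there is an explicit $(\mu,n;r,s)$ PMDS array code over $\F_q$ with sub-packetization level $\ell$ in which every node has repair bandwidth and rebuilding access $\gamma^*$.
\end{Theorem}
\begin{proof}
Use the code of Lemma~\ref{lem:YB} and the pivot matrix of Lemma~\ref{lem:pivot}a), so that $h=n$. For small $c$ we have $B=\lceil4w/\eta\rceil\le5(r+1)s/\eta\le n$. Therefore
\[
\ln(2nB^{6B})\le\ln(2n)+\frac{30(r+1)c}{\eta}\,n,\qquad\text{whereas}\qquad\ln\ell^{\eta/2}\ge\frac{\eta\ln r}{2r}\,n.
\]
The assumption $1\le cn/\ln n$ forces $n$ to be large when $c$ is small. So \eqref{eq:easy} holds for a small enough $c=c(r,\eta)$, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{Remark}
By Lemma~\ref{lem:lower}, this $\ell$ is the minimum over all fields if $n\not\equiv1\pmod r$, and it is within a factor $r$ of the minimum otherwise. By \eqref{eq:hamming}, for $s\ge2$ the exponent $1-\eta$ cannot be replaced by a number greater than $1$.
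\end{Remark}

\subsection{Small Sub-packetization Level}
The next local code is a version of the repair-by-transfer code of \cite{RTGE}, to which we append $s$ block rows.

\begin{Construction}\label{con:local}
Let $n'\le n\le q$, $m\ge\lceil n'/r\rceil$ and $\tau=(r+s)r^{r+s}+1$. Take distinct $\lambda_0,\ldots,\lambda_{n-1}\in\F_q$ and an element $\xi$ of degree $\tau$ over $\F_q$. The class of node $j$ is $j\bmod n'$, written as $ry+x$ with $x\in[0,r)$. For $t\in[0,r+s)$, let $H_{t,j}$ act on digit $y$ by
\[
\lambda_j^tI+\xi\,e_x^\top e_{x+t}\quad(1\le t<r),\qquad\qquad\lambda_j^tI\quad(t=0\text{ or }t\ge r).
\]
The first $r$ block rows define a code over $\F_{q^\tau}$ with sub-packetization level $r^m$.
\end{Construction}

\begin{Theorem}\label{thm:small}
For all $r,s$ and $\eta>0$ there is $C$ with the following property. For all $\mu$, all $n'\le n$ and every prime power $q\ge n$, there is an explicit $(\mu,n;r,s)$ PMDS array code over $\F_q$ with
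\[
\ell\le C\big(r^{n'/r}+(\log_q\mu)^{1+\eta}\big)
\]
in which every node has repair bandwidth and rebuilding access at most $\gamma(n')$.
\end{Theorem}
\begin{proof}
In Construction~\ref{con:local}, take the first $\rho$ block rows and any $\rho$ block columns, where $r\le\rho\le\min\{n,r+s\}$. These blocks act on at most $\rho$ digits. The submatrix is thus the Kronecker product of an identity matrix with a matrix of order at most $\rho r^\rho<\tau$. The determinant of the latter is a polynomial in $\xi$ over $\F_q$ of degree less than $\tau$. Its constant term is a power of a nonzero Vandermonde determinant, so it does not vanish at $\xi$. Hence the local code is MDS and, by Lemma~\ref{lem:pivot}b), has a pivot matrix of height $s$.

To repair a node of class $ry+x$, keep from each local block row the equations whose index has digit $y$ equal to $x$. A node of another class enters them only through its $r^{m-1}$ symbols with digit $y$ equal to $x$. Read those symbols, and read the other nodes of the same class in full. Block row $0$ then gives the lost symbols with digit $y$ equal to $x$. Block row $t\in[1,r)$ gives those with digit $y$ equal to $x+t$. If the class has $g\le\lceil n/n'\rceil$ nodes, the number of symbols read is
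\[
(n-g)r^{m-1}+(g-1)r^m=r^{m-1}\big(n-1+(g-1)(r-1)\big),
\]
which is at most $\gamma(n')$.

Put $\eta'=\eta/(1+\eta)$ and $B=\lceil4w/\eta'\rceil$. Choose the least $m\ge\lceil n'/r\rceil$ with
\[
r^m\ge\max\big\{(\log_q\mu)^{1+\eta},\,(2sB^{6B})^{2/\eta'}\big\}.
\]
Then \eqref{eq:easy} holds over $\F_{q^\tau}$ with $\eta'$ in place of $\eta$, and Theorem~\ref{thm:main} gives a PMDS array code. Expanding each symbol over $\F_q$ multiplies the sub-packetization level and the access by $\tau$. The resulting level $\ell=\tau r^m$ satisfies the stated bound.
\end{proof}

\begin{Remark}\label{rem:short}
For small $n'\ge2$, where $C$ outweighs the gain, a direct combination of known codes already gives access at most $\gamma(n')$ with $\ell=r^{n'-1}$.

Let $\Lambda\le\F_q^*$ have order divisible by $r$ and at least $\Phi$. Give each class its own $\lceil n/(rn')\rceil$ cosets of the $r$-th roots of unity in $\Lambda$, and choose distinct $\lambda_j$ from the cosets of the class of $j$. Following \cite{YB1,LLT}, let $H_{t,j}=(\lambda_jZ_{j\bmod n'})^t$, where $Z_0=I$ and $Z_y$, $1\le y<n'$, adds $1$ modulo $r$ to the $y$-th of $n'-1$ digits. A node of class $y\ge1$ is repaired from the equations with digit $y$ equal to $0$. A node of class $0$ is repaired from the equations of block row $t$ with digit sum $-t$ modulo $r$. In both cases $\ell/r$ symbols are read from each node of another class.

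The $Z_y$ are simultaneously diagonalizable. One change of basis in every node therefore splits the local code into $\ell$ Reed--Solomon codes, each with distinct locators in $\Lambda$. Such a code extends to a scalar PMDS code over $\F_q$ if $s=2$ and $\Lambda$ has at least $\mu$ cosets \cite{GGY}. It extends over the field of size $q^{\min\{s,n-r\}}$ for any $s$ if $q>\mu$ \cite{GG}. Extending row by row as in \cite{HPYW} and undoing the change of basis gives the code.
\end{Remark}

\section{PMDS Array Codes With Arbitrary Local Codes}\label{sec:any}
In this section, we drop the digitwise assumption and prove an existence result. By Lemma~\ref{lem:crit}, we need a common complement of the spaces $V_E$. It is classical that $N\le q$ subspaces of equal dimension have a common complement; see \cite{GRav} for counting results as $q$ grows. For subspaces that are far apart, $N$ may be much larger.

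\begin{Lemma}\label{lem:compl}
Let $V_1,\ldots,V_N$ be $D$-dimensional subspaces of a finite-dimensional $\F_q$-space $X$, with $\dim(V_i\cap V_j)\le D-\ell$ for $i\ne j$. If $40N\le q\ell$, then there is a subspace $W$ with $X=W\oplus V_i$ for all $i$.
\end{Lemma}
\begin{proof}
Let $k=\dim X-D$. The annihilators $U_i\subseteq X^*$ of the $V_i$ have dimension $k$, and $\dim(U_i+U_j)\ge k+\ell$ for $i\ne j$. Choose $x_1,\ldots,x_k\in X$ independently and uniformly. For $0\le c\le k$, let
\[
U_i(c)=\{u\in U_i:u(x_1)=\cdots=u(x_{k-c})=0\},
\]
and let $\mathcal G_c$ be the event that $\dim U_i(c)=c$ for all $i$. The event $\mathcal G_k$ is certain. On $\mathcal G_0$ the vectors $x_1,\ldots,x_k$ span a common complement, so we must show $\Pr(\mathcal G_0)>0$.

Suppose that $x_1,\ldots,x_{k-c}$ are given and $\mathcal G_c$ holds, where $c\ge1$. Let $F_i$ be the event that $U_i(c)$ annihilates $x_{k-c+1}$. It has probability $q^{-c}$, and $\mathcal G_{c-1}$ holds exactly when no $F_i$ occurs.

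Put $\nu_c=Nq^{-c}$. Let $c_0$ be the largest $c\in\{1,\ldots,k\}$ with $\nu_c\ge1/4$, or $0$ if there is none. The union bound gives
\[
\Pr(\mathcal G_{c_0})\ge1-\sum_{c_0<c\le k}\nu_c\ge\tfrac12.
\]
We may therefore assume $c_0\ge1$. For the remaining steps we show that the $F_i$ usually have enough independence for a sieve.

Fix $1\le c\le c_0$ and let $b=\lceil8\nu_c\rceil\le12\nu_c$. Let $\mathcal D_c$ be the event that some family of at most $b$ of the spaces $U_i(c)$ has a sum that is not direct. A shortest relation then consists of $j$ nonzero vectors $u_i\in U_i(c)$ with distinct indices and sum zero, where $2\le j\le b$. By minimality, they span a space of dimension $j-1$.

For a fixed set of $j$ indices, the number of tuples $u_i\in U_i$ with sum zero is $q^{jk-\dim\sum U_i}\le q^{(j-1)k-\ell}$. A tuple of rank $j-1$ annihilates $x_1,\ldots,x_{k-c}$ with probability $q^{-(j-1)(k-c)}$. Consequently
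\begin{equation}\label{eq:dep}
\Pr(\mathcal D_c)\le\sum_{j=2}^b\binom Njq^{(j-1)c-\ell}\le q^{2bc-c-\ell}(1+q^{-c})^N\le q^{26\nu_1-c-\ell}.
\end{equation}
The last step uses $c\nu_c\le\nu_1$ and $(1+q^{-c})^N\le\exp(\nu_1)\le q^{2\nu_1}$.

Now condition on $x_1,\ldots,x_{k-c}$ for which $\mathcal G_c$ holds and $\mathcal D_c$ fails. Any $b$ or fewer of the $F_i$ are then independent. So the inclusion--exclusion sums of orders $b-1$ and $b$ are the same as for fully independent events. By the Bonferroni inequalities, both $(1-q^{-c})^N$ and the probability that no $F_i$ occurs lie between these two sums. The latter probability is thus at least
\[
(1-q^{-c})^N-\binom Nbq^{-cb}\ge2^{-2\nu_c}-\Big(\frac{\mathrm e\nu_c}{b}\Big)^b\ge2^{-2\nu_c}-2^{-12\nu_c}\ge2^{-4\nu_c}.
\]
Here we used $1-p\ge4^{-p}$ for $0\le p\le1/2$, then $\mathrm e/8<2^{-3/2}$, and finally $\nu_c\ge1/4$.

It follows that $\Pr(\mathcal G_{c-1})\ge2^{-4\nu_c}\Pr(\mathcal G_c)-\Pr(\mathcal D_c)$. Iterate this from $c_0$ down to $1$, using \eqref{eq:dep}, $\sum_{c\ge1}\nu_c\le2\nu_1$ and $\sum_{c\ge1}q^{-c}\le1$. Since $\nu_1\ge1/4$ and $\ell\ge40\nu_1$, we get
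\[
\Pr(\mathcal G_0)\ge2^{-1-8\nu_1}-q^{26\nu_1-\ell}\ge2^{-12\nu_1}-2^{-14\nu_1}>0.\qedhere
\]
\end{proof}

\begin{Theorem}\label{thm:any}
Let $\mathcal C_0,\ldots,\mathcal C_{\mu-1}$ be any $[n,n-r,\ell]$ MDS array codes over any finite field $\F_q$. If
\[
q\ell\ge40\,\mu^s\binom n{r+1}^s,
\]
then they are the local codes of a $(\mu,n;r,s)$ PMDS array code over $\F_q$ with sub-packetization level $\ell$.
\end{Theorem}
\begin{proof}
A critical pattern is the union of $s$ sets of $r+1$ nodes, each inside one group. There are therefore at most $\mu^s\binom n{r+1}^s$ critical patterns.

Let $E\ne E'$ be critical. Neither contains the other, since the sum in the definition equals $s$ for both. Hence $|E_i\cap E'_i|<|E_i|$ for some $i$, and
\[
\dim(V_E\cap V_{E'})=\ell\sum_i\max\{0,|E_i\cap E'_i|-r\}\le(s-1)\ell.
\]
Lemma~\ref{lem:compl} gives a common complement of the $V_E$ in $\bigoplus_i\mathcal C_i$. By Lemma~\ref{lem:crit}, it is the required code.
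\end{proof}

\begin{Corollary}\label{cor:msr}
Suppose that $s\ln(\mu n^{r+1})+3\le(n-r-1)/(4r)$. Then every $[n,n-r,\ell]$ MSR code over $\F_q$ is the local code of a $(\mu,n;r,s)$ PMDS array code with the same $q$ and $\ell$. In particular, a pair $(q,\ell)$ is attained by such a PMDS array code with local MSR codes if and only if it is attained by an MSR code. The same holds for optimal rebuilding access.
\end{Corollary}
\begin{proof}
Lemma~\ref{lem:lower} gives $\ell\ge\exp(3)(\mu n^{r+1})^s>20(\mu n^{r+1})^s$. As $q\ge2$, Theorem~\ref{thm:any} applies. The converse follows by restricting to one group.
\end{proof}

\section{Conclusion}\label{sec:con}
We showed that global parities can be added to MDS array codes of sufficiently large sub-packetization level without changing that level or the field. The global checks are explicit for digitwise local codes. They give PMDS array codes with optimal rebuilding access and $\ell=r^{\lceil n/r\rceil}$ over fields of size about $n$, and they extend the tradeoff of \cite{LTH} to every fixed $s$ with a smaller field, smaller access and a smaller exponent in $\ell$. For arbitrary local codes we proved existence, which for fixed $\mu,r,s$ and large $n$ reduces the determination of the achievable $(q,\ell)$ to the same question for MSR codes.

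We have not settled whether $\ell=r^{\lceil n/r\rceil}$ and a field of size $O(\mu+n)$ suffice for optimal rebuilding access for all $s$. For large $s$ an erasure pattern can touch every digit, and the proof of Theorem~\ref{thm:main} no longer applies. Reducing the threshold \eqref{eq:cond} to practical values also remains open.

\end{document}
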